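# The Koch–Tataru and Escauriaza–Seregin–Šverák theorems for the Navier–Stokes equations with rough transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes equations on $\mathbb T^d$ with transport or Lie-transport noise. The noise has smooth coefficients and is driven by a geometric rough path of arbitrary roughness. We prove local well-posedness in critical Besov spaces of every smoothness in $(-1,0)$ and, for Hölder rough paths, in $BMO^{-1}$ under the usual smallness condition at small scales. We also prove uniqueness in the Serrin classes, the endpoint $L^\infty_tL^3_x$ continuation criterion in dimension three, and global well-posedness in $VMO^{-1}$ in dimension two.

## 1. Introduction

On $\mathbb T^d$, $d\ge2$, consider
$$du=[\Delta u+B(u,u)]\,dt+P(\sigma_k\cdot\nabla u+M_ku)\,d\mathbf Z^k,\qquad \operatorname{div}u=0. \tag{1}$$
Here $P$ is the Leray projection, $D=-P\operatorname{div}$, and $B(f,g)=D(f\otimes g)$. The index $k$ is summed over a finite set. The $\sigma_k$ are smooth divergence-free vector fields and the $M_k$ are smooth matrix fields. The driver $\mathbf Z$ is a geometric $p$-rough path, with $p\ge1$ arbitrary. The viscosity is scaled to one.

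The main examples are *Lie noise*, $(M_ku)^i=u^j\partial_i\sigma_k^j$, and *pure transport noise*, $M_k=0$.

### 1.1 Previous results

Hofmanová, Leahy and Nilssen [HLN2] treat Lie noise with $2\le p<3$ and $u_0\in H^1$. They prove global well-posedness for $d=2$, and local existence without uniqueness for $d=3$. For pure transport noise they construct finite-energy solutions in [HLN1], and prove uniqueness for $d=2$ when the $\sigma_k$ are constant. Li and Sobczak [LS] construct finite-energy solutions for infinite-dimensional drivers.

More is known for Brownian noise. The best result I know is that of Agresti and Veraar [AV1]; see also [AX]. They prove local well-posedness and Serrin criteria in the critical spaces $B^{d/q-1}_{q,r}$ with $q<2d$, that is, with smoothness greater than $-1/2$. Problem 10 of their survey [AV2] asks whether a critical space of smoothness at most $-1/2$ can be reached. The final problem of that survey asks for an endpoint criterion modelled on the $L^3$ theorem of Escauriaza, Seregin and Šverák [ESS].

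Without noise, Koch and Tataru [KT] reach $BMO^{-1}$, which has smoothness $-1$. The equations are ill-posed in the larger space $B^{-1}_{\infty,\infty}$ [BP], and uniqueness fails for large data in $BMO^{-1}$ [CP].

### 1.2 Definitions

Let $N=\lfloor p\rfloor$. For a smooth path $z$ and a word $w=k_1\dots k_n$, put
$$Z^w_{at}=\int_{a<t_1<\dots<t_n<t}dz^{k_1}_{t_1}\cdots dz^{k_n}_{t_n},\qquad Z^\emptyset=1.$$
A geometric $p$-rough path $\mathbf Z=(Z^w)_{|w|\le N}$ on $[0,\infty)$ is a limit of such lifts in $p$-variation on compact intervals. Convergence of rough paths is meant in this sense. We use the control
$$\omega(a,t)=\sum_{1\le|w|\le N}\|Z^w\|^{p/|w|}_{p/|w|\text{-var};[a,t]}.$$
A control is a continuous superadditive nonnegative function that vanishes on the diagonal.

With $Q=I-P$, set
$$G_k=P(\sigma_k\cdot\nabla+M_k)P+Q(\sigma_k\cdot\nabla)Q,\qquad G_w=G_{k_n}\cdots G_{k_1}.$$
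On divergence-free fields, $G_k$ is the noise operator in (1).

We say that $u$ *solves* $du=f\,dt+G_ku\,d\mathbf Z^k$ on a compact interval $J$ if there are $m$, $\zeta>1$ and a control $\varpi$ such that $u\in C(J;H^{-m})$, $f\in L^1(J;H^{-m})$, and
$$u^\natural_{at}:=u_t-\sum_{|w|\le N}Z^w_{at}G_wu_a-\int_a^tf_\tau\,d\tau$$
satisfies $\|u^\natural_{at}\|_{H^{-m}}\le\varpi(a,t)^\zeta$ whenever $t-a$ is small enough.

A *solution of* (1) is a divergence-free $u\in L^2(J;L^2)$ that solves this equation with $f=\Delta u+B(u,u)$. On a general interval we require this on every compact subinterval. The solutions of [HLN1, HLN2] are solutions in this sense.

For $d<q<\infty$, let $\mathcal X^q=B^{d/q-1}_{q,\infty}$ and
$$\|f\|_{\mathbb K^q_T}=\sup_{0<t\le T}t^{\frac12-\frac d{2q}}\|f_t\|_q .$$
Let $\mathcal X^\infty=BMO^{-1}$ and
$$\|f\|_{\mathbb K^\infty_T}=\sup_{0<t\le T}t^{1/2}\|f_t\|_\infty+\sup_{x,\ 0<\lambda^2\le T}\Big(\lambda^{-d}\int_0^{\lambda^2}\!\!\int_{|y-x|<\lambda}|f|^2\Big)^{1/2}.$$
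In both cases $\mathcal X^q$ is normed by $\|e^{t\Delta}f\|_{\mathbb K^q_1}$. Put
$$[f]_q=\lim_{T\downarrow0}\|e^{t\Delta}f\|_{\mathbb K^q_T}.$$
This quantity vanishes on the closure $\mathcal X^q_0$ of the smooth fields. That closure contains $H^{d/2-1}$ and $L^d$, and it contains $B^{d/q-1}_{q,r}$ if $q,r<\infty$. By definition, $VMO^{-1}=\mathcal X_0^\infty$.

Finally, let $\phi_{ta}$ be the flow of $d\phi=-\sigma_k(\phi)\,d\mathbf Z^k$ with $\phi_{aa}=\mathrm{id}$, and write $\tilde u_t=u_t\circ\phi_{t0}$.

### 1.3 New results

**Theorem 1 (critical well-posedness).** Let $d<q\le\infty$. If $q=\infty$, assume that for some $\alpha,L>0$,
$$\omega(0,t)^{1/p}\le Lt^\alpha\qquad(0\le t\le1). \tag{H}$$
There is $\varepsilon_0=\varepsilon_0(d,q)>0$, independent of the noise, such that the following holds for every divergence-free $u_0\in\mathcal X^q$ with $[u_0]_q<\varepsilon_0$.

**(a)** There are $T^*\in(0,\infty]$ and a solution $u$ of (1) on $[0,T^*)$ with initial value $u_0$ such that $u\in C((0,T^*);C^\infty)$ and $\|\tilde u\|_{\mathbb K^q_T}\le2\varepsilon_0$ for small $T$. Every solution with these properties on an interval $[0,T')$ is a restriction of $u$. If $u_0\in\mathcal X^q_0$, then $u\in C([0,T^*);\mathcal X^q)$.

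**(b)** Let $u_0^n\to u_0$ in $\mathcal X^q$ and $\mathbf Z^n\to\mathbf Z$, with (H) holding uniformly if $q=\infty$. Then $\liminf T_n^*\ge T^*$, and $\tilde u^n\to\tilde u$ in $\mathbb K^q_T$ for small $T$. Also $u^n\to u$ in $C(J;C^\infty)$ for every compact $J\subset(0,T^*)$. In particular, $T^*\to\infty$ as $\|u_0\|_{\mathcal X^q}\to0$.

**(c)** If $q=\infty$ and $u^{\rm det}$ is the Koch–Tataru solution of the noiseless equation with datum $u_0$, then
$$\|\tilde u-u^{\rm det}\|_{\mathbb K^\infty_T}=O(T^\theta)\quad\text{as }T\downarrow0,\text{ for every }0<\theta<\alpha.$$

**Theorem 2 (uniqueness and continuation).** Let $\mathbf Z$ be any geometric $p$-rough path and let $0\le a<b<\infty$.

**(a)** Let $d<q<\infty$ and $2/r+d/q=1$. Two solutions on $[a,b)$ that belong to $L^r(a,b;L^q)$ and agree at time $a$ coincide. Such a solution belongs to $C((a,b);C^\infty)$ and extends in this class beyond $b$.

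**(b)** Let $d=3$. Every solution in $C((a,b);C^\infty)\cap L^\infty(a,b;L^3)$ extends, smoothly in space, beyond $b$. Thus, in Theorem 1,
$$T^*<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T^*}\|u_t\|_{L^3}=\infty .$$

**(c)** Let $d=2$. For Lie noise, and whenever all $M_k$ are skew-symmetric, $T^*=\infty$ in Theorem 1.

Since $H^1(\mathbb T^3)\subset L^6$, part (a) gives uniqueness of the three-dimensional strong solutions of [HLN2]. Since $L^\infty L^2\cap L^2H^1\subset L^4L^4$ on $\mathbb T^2$, it also gives uniqueness of the two-dimensional solutions of [HLN1] for all smooth divergence-free $\sigma_k$.

Condition (H) holds for every Hölder rough path. This includes the lift of fractional Brownian motion with Hurst index greater than $1/4$ [FV].

**Corollary 3.** Let $\mathbf Z$ be the Stratonovich lift of Brownian motion, and let $u_0$ be deterministic and as in Theorem 1. Then Theorems 1 and 2 apply almost surely, $T^*$ is a stopping time, and $u$ is an adapted solution of the Stratonovich equation (1). For every $T$, $\mathbb P(T^*>T)\to1$ as $\|u_0\|_{BMO^{-1}}\to0$.

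For Stratonovich noise with finitely many smooth modes on the torus, this answers Problem 10 of [AV2] at the endpoint smoothness $-1$. It also gives the endpoint continuation criterion in $L^3$.

One hypothesis here is stronger than in earlier work: [HLN1, HLN2, AV1] allow coefficients of limited spatial regularity, and [AV1] allows infinitely many modes. Those cases are not treated in this paper.

### 1.4 Method and conventions

Removing transport noise by its flow is a known device; see [CF], and [HLP] for fluids. For (1) it leaves a nonlocal rough term of order zero. We instead conjugate by the full propagator of $dU=G_kU\,d\mathbf Z^k$.

To construct $U$ we use an idea of Ebin and Marsden [EM], applied to stochastic forcing in [MMS]: conjugating an operator by a diffeomorphism gives a smooth function of the diffeomorphism. On short intervals the conjugated equation is then a small perturbation of the deterministic one. Under (H), the perturbation gains a power of $t$, which allows us to estimate it in $L^q$-based spaces even for data in $BMO^{-1}$.

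We write $H^s_q$ for the Bessel potential spaces, $H^s=H^s_2$, and $\mathcal B^s_q=B^s_{q,\infty}$. Constants may depend on $d$, $p$, the coefficients and the exponents. *Locally uniformly* means uniformly for bounded times and for $\mathbf Z$ in a convergent sequence.

## 2. The propagator of the noise

Let $\Psi^\mu$ denote the matrix pseudodifferential operators on $\mathbb T^d$ with symbols in $S^\mu_{1,0}$. We use the following standard facts [T]:

- $P\in\Psi^0$.
- Operators in $\Psi^\mu$ map $H^s_q$ to $H^{s-\mu}_q$ for $1<q<\infty$.
- If $Y=y\cdot\nabla$ acts componentwise, then $[Y,\Psi^\mu]\subset\Psi^\mu$.

Each corresponding estimate involves only finitely many seminorms of the symbol and of $y$.

Since $PYQ=[P,Y]Q$ and $QYP=[Q,Y]P$, we have
$$G_k=\sigma_k\cdot\nabla+\Gamma_k,\qquad\Gamma_k\in\Psi^0.$$

For a diffeomorphism $\phi$, put $C_\phi f=f\circ\phi$ and $A^\phi=C_\phi AC_\phi^{-1}$. For an integer $m>d/2+1$, let $\mathcal O_m$ be an open ball about $0$ in $H^m(\mathbb T^d;\mathbb R^d)$ on which $|\nabla h|\le1/2$.

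**Lemma 4.** Let $A\in\Psi^\mu$, $s\in\mathbb R$, $1<q<\infty$ and $n\in\mathbb N$. For all large $m$, the map $h\mapsto A^{\mathrm{id}+h}$ extends from smooth $h$ to a $C^n$ map
$$\mathcal O_m\to\mathcal L(H^s_q,H^{s-\mu}_q),$$
which is bounded together with its derivatives of order at most $n$.

*Proof.* Let $h$ and $g$ be smooth, $\phi=\mathrm{id}+h$, and $Y_g=(g\circ\phi^{-1})\cdot\nabla$. On smooth functions, differentiation in the direction $g$ gives
$$\partial_gC_\phi=C_\phi Y_g,\qquad\partial_gC_\phi^{-1}=-Y_gC_\phi^{-1},\qquad\partial_gA^\phi=[Y_g,A]^\phi .$$
By induction, $\partial_{g_1}\cdots\partial_{g_j}A^\phi$ is a finite sum of terms
$$[Y_1,[\dots,[Y_l,A]\dots]]^\phi,\qquad l\le j.$$
The coefficients of the vector fields $Y_i$ are polynomials in the functions $g_1\circ\phi^{-1},\dots,g_j\circ\phi^{-1}$ and their derivatives of order less than $j$. Each term is linear in each of $g_1,\dots,g_j$.

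For $j\le n+1$ and $m$ large, the iterated commutator therefore has norm at most $C\prod_i\|g_i\|_{H^m}$ in $\mathcal L(H^s_q,H_q^{s-\mu})$. For large $m$, the operators $C_\phi^{\pm1}$ are bounded on these two spaces, uniformly in $h\in\mathcal O_m$. So all directional derivatives of order at most $n+1$ are uniformly bounded. Taylor's formula along segments and density of smooth functions finish the proof. ∎

We use Lyons' universal limit theorem [LCL, Theorem 5.3] and the Euler estimate ([FV, Chapter 10]; see [BGLY] for Banach spaces) in the following form.

> **(R)** Let $\mathcal V_k$ be vector fields on a Banach space $E$, bounded together with their derivatives of order at most $N+2$. The solution $y_{ta}$ of $dy=\mathcal V_k(y)\,dz^k$, $y_{aa}=y$, extends from smooth paths to geometric $p$-rough paths. It is continuous in $(a,t,\mathbf Z)$, uniformly for $y$ in bounded sets. If $\omega(a,t)\le1$, then $\|y_{ta}-y\|\le C\omega(a,t)^{1/p}$, and for $F\in C_b^{N+3}(E)$,
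> $$\Big|F(y_{ta})-\sum_{|w|\le N}Z^w_{at}\,\mathcal V_{k_1}\cdots\mathcal V_{k_n}F(y)\Big|\le C\|F\|_{C_b^{N+3}}\,\omega(a,t)^{(N+1)/p}.$$

Uniformity in $y$ follows by applying the theorem in $\ell^\infty(E)$. The expansion of $F$ is the Euler estimate with $F(y)$ adjoined as a coordinate.

**Proposition 5.** The maps $\phi_{ta}$ are smooth volume-preserving diffeomorphisms. There are operators $U_{ta}$, $a\le t$, which for smooth $z$ are the solution operators of $\partial_tu=G_ku\,\dot z^k$. They have the following properties for all $s\in\mathbb R$ and $2\le q<\infty$.

**(a)** $U_{tb}U_{ba}=U_{ta}$, and $U_{ta}$ commutes with $P$. The operators $U_{ta}^{\pm1}$ are locally uniformly bounded on $H^s_q$ and strongly continuous in $(a,t,\mathbf Z)$.

**(b)** Put
$$V_{ta}=C_{\phi_{ta}}U_{ta},\qquad R_{ta}=U_{ta}^{-1}\Delta U_{ta}-\Delta,\qquad D_{ta}=U_{ta}^{-1}DC_{\phi_{ta}}^{-1}.$$
There are $\delta,C>0$, independent of $\mathbf Z$, such that if $\omega(a,t)<\delta$, then
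$$\|V_{ta}^{\pm1}-I\|_{H^s_q\to H^s_q}+\|R_{ta}\|_{H^s_q\to H^{s-2}_q}+\|D_{ta}-D\|_{H^s_q\to H^{s-1}_q}\le C\omega(a,t)^{1/p}. \tag{2}$$
In this range, these operators are norm continuous in $(a,t,\mathbf Z)$.

**(c)** For every $s$ there is $s'$ such that, when $\omega(a,t)$ is small,
$$\Big\|U_{ta}-\sum_{|w|\le N}Z_{at}^wG_w\Big\|_{H^s\to H^{s'}}\le C\omega(a,t)^{(N+1)/p}.$$

By real interpolation, the bounds in (a) and all of (b) also hold on the scale $\mathcal B^s_q$.

*Proof.* First let $z$ be smooth. Then $\partial_tu=G_ku\,\dot z^k$ holds if and only if $f_t=u_t\circ\phi_{ta}$ satisfies
$$\dot f=\Gamma_k^{\phi_{ta}}f\,\dot z^k.$$
This is a linear ordinary differential equation with bounded coefficients in every $H^s_q$. It defines $V_{ta}$, and hence $U_{ta}=C_{\phi_{ta}}^{-1}V_{ta}$. Uniqueness gives the composition law. It also gives commutation with $P$, because $[G_k,P]=0$.

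The pair $(\phi_{ta}-\mathrm{id},V_{ta}f)$ starts at $(0,f)$ and is driven by the vector fields
$$\mathcal V_k(h,f)=\big(-\sigma_k\circ(\mathrm{id}+h),\ \Gamma_k^{\mathrm{id}+h}f\big).$$
For large $m$, Lemma 4 and the algebra property of $H^m$ show that these fields have bounded derivatives up to order $N+2$ on $\mathcal O_m\times\{\|f\|_{H^s_q}<4\}$.

Suppose that $q$ is an even integer. Then $\|h\|_{H^m}^2$ and $\|f\|_{H^s_q}^q$ are continuous polynomials. We can therefore cut off the $\mathcal V_k$ to obtain fields on $H^m\times H^s_q$ that satisfy (R) and are unchanged on $\frac12\mathcal O_m\times\{\|f\|\le2\}$. By (R), a trajectory starting at $(0,f)$ with $\|f\|\le1$ stays in this set while $\omega(a,t)<\delta$. Thus
$$\|\phi_{ta}-\mathrm{id}\|_{H^m}+\|V_{ta}-I\|_{H^s_q\to H^s_q}\le C\omega(a,t)^{1/p}. \tag{3}$$
Again by (R), $\phi_{ta}$ and $V_{ta}$ extend to rough paths, continuously in these norms. Being limits along smooth paths, the extensions do not depend on $m,s,q$. Complex interpolation gives the same conclusions for every $q\in[2,\infty)$. After decreasing $\delta$, $V_{ta}$ is invertible by a Neumann series.

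A bounded interval can be divided, locally uniformly, into finitely many intervals on which $\omega<\delta$. Composing over these intervals proves the claim about $\phi_{ta}$, since $m$ is arbitrary. It also proves (a), since $C_\phi^{\pm1}$ is strongly continuous in $\phi$.

Part (b) follows from (3), Lemma 4, and the identities
$$R_{ta}=V_{ta}^{-1}\Delta^{\phi_{ta}}V_{ta}-\Delta,\qquad D_{ta}=V_{ta}^{-1}D^{\phi_{ta}}.$$

For (c), take $q=2$, $m\ge|s|$ and a smooth $g$. Let $F(h,f)=\langle f,g\circ(\mathrm{id}+h)\rangle$, cut off as above. Then $\|F\|_{C_b^{N+3}}\le C\|g\|_{H^{-s'}}$ for some $s'$. Volume preservation gives
$$F(\phi_{ta}-\mathrm{id},V_{ta}f)=\langle U_{ta}f,g\rangle.$$
Apply this identity along a path that runs for time $t_1$ in direction $k_1$, then for time $t_2$ in direction $k_2$, and so on. Differentiating in $t_1,\dots,t_n$ at zero gives
$$\mathcal V_{k_1}\cdots\mathcal V_{k_n}F(0,f)=\langle G_wf,g\rangle.$$
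So (c) is the expansion in (R). ∎

**Lemma 6.** Let $u\in C([a,b];H^{-m})$ and $f\in L^1(a,b;H^{-m})$. Then $u$ solves $du=f\,dt+G_ku\,d\mathbf Z^k$ if and only if
$$U_{ta}^{-1}u_t=u_a+\int_a^tU_{\tau a}^{-1}f_\tau\,d\tau\qquad(a\le t\le b).$$

*Proof.* Let $y_t=U_{ta}^{-1}u_t-\int_a^tU^{-1}_{\tau a}f_\tau\,d\tau$. For $a\le c\le t$,
$$U_{ta}(y_t-y_c)=u^\natural_{ct}-\Big(U_{tc}-\sum_{|w|\le N} Z^w_{ct}G_w\Big)u_c-\int_c^t(U_{t\tau}-I)f_\tau\,d\tau .$$
By Proposition 5(c), for small $t-c$ the last two terms are bounded, in a sufficiently negative Sobolev norm, by
$$C\omega(c,t)^{(N+1)/p}+C\Big(\omega(c,t)+\int_c^t\|f_\tau\|_{H^{-m}}\,d\tau\Big)^{1+1/p}.$$
Both exponents exceed one. If $y$ is constant, this gives the required bound on $u^\natural$. Conversely, if $u$ solves the equation, the increments of $y$ are bounded by a power greater than one of a control. Summing over finer and finer partitions shows that $y$ is constant. ∎

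In particular, solutions can be concatenated. In terms of $v_t=U_{ta}^{-1}u_t$, equation (1) is equivalent to
$$\partial_tv=\Delta v+R_{ta}v+D_{ta}(V_{ta}v\otimes V_{ta}v). \tag{4}$$

## 3. A mild formulation and the Serrin classes

Fix $2\le q<\infty$ and write $\mathcal B^s=\mathcal B^s_q$. For $T\le1$, let $\mathcal E^{s,\beta}$ be the space with norm $\sup_{0<t\le T}t^\beta\|f_t\|_{\mathcal B^s}$. Put
$$\mathcal If(t)=\int_0^te^{(t-\tau)\Delta}f_\tau\,d\tau.$$
For $0\le\gamma\le2$ and $0\le\beta<1$, the following maps are bounded, uniformly in $T$:
$$e^{t\Delta}:\mathcal B^s\to\mathcal E^{s+\gamma,\gamma/2},\qquad\mathcal I:\mathcal E^{s,\beta}\to\mathcal E^{s+\gamma,\beta-1+\gamma/2}. \tag{5}$$
Indeed, for $t\le1$ the heat semigroup has $L^q$ norm at most $Ce^{-c4^jt}$ on the $j$-th Littlewood–Paley block, and
$$\int_0^te^{-c4^j(t-\tau)}\tau^{-\beta}\,d\tau\le Ct^{-\beta}\min(t,4^{-j}).$$

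We also use the embeddings $B^s_{q,1}\subset H^s_q\subset\mathcal B^s$ and the interpolation inequality
$$\|f\|_{B^{(1-\lambda)s_0+\lambda s_1}_{q,1}}\le C\|f\|_{\mathcal B^{s_0}}^{1-\lambda}\|f\|_{\mathcal B^{s_1}}^\lambda\qquad(s_0\ne s_1,\ 0<\lambda<1). \tag{6}$$

**Proposition 7.** For $u_a\in H^{-m}$ and $g\in L^1(a,b;H^{-m})$, the equation $du=(\Delta u+g)\,dt+G_ku\,d\mathbf Z^k$ has a unique solution. It has the form
$$u_t=S_{ta}u_a+\int_a^tS_{t\tau}g_\tau\,d\tau . \tag{7}$$
The operators $S_{ta}$ commute with $P$. For smooth $f$, the function $S_{ta}f\in C^\infty$ is continuous in $(a,t,\mathbf Z)$. For $s\in\mathbb R$ and $0<\gamma<2$, locally uniformly,
$$\|S_{ta}\|_{\mathcal B^s\to\mathcal B^s}\le C,\qquad\|S_{ta}\|_{\mathcal B^s\to H_q^{s+\gamma}}\le C(t-a)^{-\gamma/2}. \tag{8}$$

*Proof.* Translate time so that $a=0$, and first let $g=0$. By Lemma 6, the equation is equivalent to
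$$v=e^{t\Delta}u_0+\mathcal IRv,\qquad v_t=U_{t0}^{-1}u_t,\quad (Rv)_t=R_{t0}v_t.$$
By (2) and (5), $\mathcal IR$ has norm at most $C\omega(0,T)^{1/p}$ on $\mathcal E^{s,\beta}$ when $T$ is small and $0\le\beta<1$. Hence $I-\mathcal IR$ is invertible by a Neumann series on short intervals. Using $\mathcal E^{-m,0}$ with $q=2$, we obtain existence and uniqueness on short intervals, and then on all intervals. This defines $S_{ta}$. Uniqueness gives $S_{tb}S_{ba}=S_{ta}$ and commutation with $P$.

The same series in $\mathcal E^{s+\gamma,\gamma/2}$ gives
$$\|S_{ta}\|_{\mathcal B^s\to\mathcal B^{s+\gamma}}\le C(t-a)^{-\gamma/2}\qquad(0\le\gamma<2)$$
on short intervals. Composition extends this to bounded intervals, and (6) gives (8). The continuity statement follows from the Neumann series, the norm continuity of $R$, and the strong continuity of $U$.

For general $g$, Lemma 6 gives
$$U_{ta}^{-1}S_{t\tau}g_\tau=U_{\tau a}^{-1}g_\tau+\int_\tau^tU_{ca}^{-1}\Delta S_{c\tau}g_\tau\,dc.$$
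Integrate in $\tau$ and apply Fubini's theorem in a negative Sobolev space. By Lemma 6, (7) is a solution. Uniqueness follows from the case $g=0$. ∎

The rest of this section follows the classical arguments of [FJR] and [K]. Let $d<q<\infty$ and $\kappa=1-d/q$. For $s\ge0$, Sobolev embedding and the fractional Leibniz rule give
$$\|B(f,g)\|_{H_q^{s+\kappa-2}}\le C\|f\otimes g\|_{H^s_{q/2}}\le C\|f\|_{H^s_q}\|g\|_{H^s_q}.$$
Hence, for $0\le\gamma<\kappa$,
$$\|S_{t\tau}B(f,g)\|_{H^{s+\gamma}_q}\le C(t-\tau)^{-1+(\kappa-\gamma)/2}\|f\|_{H^s_q}\|g\|_{H^s_q}. \tag{9}$$
Every solution of (1) satisfies (7) with $g=B(u,u)$.

**Lemma 8.**

**(i)** A solution that is bounded in $L^q$ on $[a,b)$ is bounded in every $C^m$ on $[a',b)$, for each $a'>a$. Given the $L^q$ bound, these bounds are locally uniform. In particular, $u\in C((a,b);C^\infty)$.

**(ii)** A smooth divergence-free datum $u_a$ generates a solution that is bounded in $L^q$ on an interval $[a,a+T]$. The time $T$ is bounded below, locally uniformly, in terms of $\|u_a\|_{\mathcal B^{\kappa/2}}$.

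**(iii)** Let $u\in C([a,b];C^\infty)$ be a solution, and let $u_a^n\to u_a$ in $C^\infty$ and $\mathbf Z^n\to\mathbf Z$. Then the solutions $u^n$ exist on $[a,b]$ for large $n$, and $u^n\to u$ in $C([a',b];C^\infty)$ for each $a'>a$.

*Proof.* (i) By (7)–(9) with $\gamma=\kappa/2$, a bound in $H^s_q$ on $[c,b)$ gives a bound in $H^{s+\kappa/2}_q$ on $[c',b)$ for each $c'>c$. Iterate. Continuity in $C^\infty$ follows by interpolation with continuity in $H^{-m}$.

(ii) Since $\mathcal B^{\kappa/2}\subset L^q$, (9) shows that the bilinear term in (7) has norm $O(T^{\kappa/4})$ on $L^\infty(a,a+T;\mathcal B^{\kappa/2})$. Apply the contraction principle.

(iii) Put $e_n(t)=\|u^n_t-u_t\|_{\mathcal B^{\kappa/2}}$. By Proposition 7,
$$\epsilon_n:=\sup_{a\le t\le b}\Big\|S^n_{ta}u^n_a-S_{ta}u_a+\int_a^t(S^n_{t\tau}-S_{t\tau})B(u_\tau,u_\tau)\,d\tau\Big\|_{\mathcal B^{\kappa/2}}\to0.$$
As long as $e_n\le1$, (9) gives
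$$e_n(t)\le\epsilon_n+C\int_a^t(t-\tau)^{-1+\kappa/4}e_n(\tau)\,d\tau.$$
The singular Gronwall lemma gives $e_n\le C\epsilon_n$. By (ii), $u^n$ therefore exists on $[a,b]$ for large $n$. Part (i) and interpolation give convergence in $C^\infty$. ∎

**Proof of Theorem 2(a).** Here $r=2/\kappa>2$. For an interval $J=(c,c')$ and $0\le y\in L^r(J)$, put
$$\mathcal T_yg(t)=C\int_c^t(t-\tau)^{-1+1/r}y(\tau)g(\tau)\,d\tau,$$
with $C$ as in (9). By the Hardy–Littlewood–Sobolev inequality, $\mathcal T_y$ has norm at most $C'\|y\|_{L^r(J)}$ on both $L^r(J)$ and $L^{3r}(J)$.

Suppose that $u^1_c=u^2_c$. Then $e=\|u^1-u^2\|_q$ satisfies $e\le\mathcal T_ye$, where $y=\|u^1\|_q+\|u^2\|_q$. So $e=0$ on a short interval. Repeating the argument proves uniqueness.

For regularity, let $y=\|u\|_q$, and take $J$ short with $u_c\in L^q$. By (7)–(9),
$$y\le y_0+\mathcal T_yy,\qquad y_0(t)=C(t-c)^{-1/(4r)}\in L^{3r}(J).$$
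The operator $\mathcal T_y$ is positive and is a contraction on both spaces. Hence $y\le\sum_{j\ge0}\mathcal T_y^jy_0\in L^{3r}(J)$. Hölder's inequality now shows that $\mathcal T_yy$ is bounded.

Thus $u$ is bounded in $L^q$ on $[a',b)$ for every $a'>a$. Lemma 8(i) gives smoothness up to $b$. Lemma 8(ii), applied at a time close to $b$, and uniqueness give the extension. ∎

## 4. Critical initial data

Let $d<q\le\infty$ and $T\le1$, and write $\mathbb K=\mathbb K^q_T$. We use the deterministic estimates
$$\|\mathcal IB(f,g)\|_{\mathbb K}\le C_0\|f\|_{\mathbb K}\|g\|_{\mathbb K},\qquad\sup_{t\le T}\|\mathcal IB(f,g)(t)\|_{\mathcal X^q}\le C\|f\|_{\mathbb K}\|g\|_{\mathbb K}, \tag{10}$$
where $C_0=C_0(d,q)$. For finite $q$ they follow from (5) and (6).

For $q=\infty$, the first estimate is the bilinear estimate of Koch and Tataru [KT], applied to periodic functions extended by zero after time $T$. The second follows from it. Extend $f$ and $g$ by zero after time $t$. Then $F=\mathcal IB(f,g)$ satisfies $e^{\tau\Delta}F_t=F_{t+\tau}$. This time shift is bounded in the Koch–Tataru norm: use the supremum bound when $\lambda^2\le t$, and a cylinder of radius $2\lambda$ otherwise.

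We now choose auxiliary exponents.

- If $q<\infty$, let $\bar q=q$ and $\eta=0$.
- If $q=\infty$, fix $\theta\in(0,\alpha)$, choose a finite $\bar q>2d$ with $d/\bar q\le\alpha-\theta$, and let $\eta=d/(2\bar q)$.

In this section the spaces $\mathcal B^s$ and $\mathcal E^{s,\beta}$ have integrability $\bar q$, and $\kappa=1-d/\bar q$. Define
$$\mathbb X=\mathcal E^{-\kappa,0}\cap\mathcal E^{\kappa,\kappa},\qquad\mathbb X'=\mathcal E^{-\kappa,\eta}\cap\mathcal E^{\kappa,\kappa+\eta},\qquad\rho_T=\sup_{0<t\le T}t^{-2\eta}\omega(0,t)^{1/p}.$$
Then $\rho_T\to0$ as $T\to0$. If $q=\infty$, then $\rho_T\le LT^\theta$.

**Proposition 9.** The space $\mathbb X$ embeds in $\mathbb K\cap L^\infty(0,T;\mathcal X^q)$, uniformly in $T$. For small $T$ there are a linear map $\Lambda_1:\mathcal X^q\to\mathbb X$ and a bilinear map $\Lambda_2:\mathbb K\times\mathbb K\to\mathbb X$, both of norm at most $C\rho_T$, with the following property.

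Let $u_0\in\mathcal X^q$ be divergence-free and let $\tilde u\in\mathbb K$. Then $u$ solves (1) on $[0,T]$ with initial value $u_0$ if and only if
$$\tilde u=e^{t\Delta}u_0+\mathcal IB(\tilde u,\tilde u)+\Lambda_1u_0+\Lambda_2(\tilde u,\tilde u). \tag{11}$$
If $\mathbf Z^n\to\mathbf Z$ as in Theorem 1(b), then $\Lambda_i^n\to\Lambda_i$ in norm.

*Proof.* **Step 1: the embedding.** Let $\|w\|_{\mathbb X}\le1$. By (6),
$$\|w_t\|_{B^s_{\bar q,1}}\le Ct^{-(\kappa+s)/2}\qquad(|s|<\kappa).$$
Taking $s=0$ settles the case $q<\infty$.

If $q=\infty$, then $d/\bar q<\kappa$, and the choice $s=d/\bar q$ gives $\|w_t\|_\infty\le Ct^{-1/2}$. By Hölder's inequality,
$$\lambda^{-d}\int_0^{\lambda^2}\!\!\int_{|y-x|<\lambda}|w|^2\le C\lambda^{-2d/\bar q}\int_0^{\lambda^2}t^{-\kappa}\,dt\le C.$$
Thus $\mathbb X\subset\mathbb K$. By (5), the heat semigroup maps $\mathcal B^{-\kappa}$ to $\mathbb X$. It follows that $\mathcal B^{-\kappa}\subset\mathcal X^\infty$, which gives the second embedding.

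**Step 2: the deterministic terms lie in $\mathbb X'$.** We claim that
$$\|e^{t\Delta}u_0\|_{\mathbb X'}\le C\|u_0\|_{\mathcal X^q},\qquad\|\mathcal IB(f,g)\|_{\mathbb X'}\le C\|f\|_{\mathbb K}\|g\|_{\mathbb K}. \tag{12}$$
Normalize the norms on the right to one. In both cases,
$$\|f_t\otimes g_t\|_{\mathcal B^{\kappa-1}}\le C\|f_t\|_{\bar q}\|g_t\|_{\bar q}\le Ct^{-\kappa-2\eta}. \tag{13}$$
Also, (5) with $\gamma=2$ and with $\gamma=2-2\kappa$ gives
$$\mathcal I:\mathcal E^{\kappa-2,\kappa}\to\mathbb X. \tag{14}$$
For $q<\infty$, (12) follows from (5), (13) and (14).

For $q=\infty$, let $F$ be either function in (12). Since $BMO^{-1}\subset B^{-1}_{\infty,\infty}\subset\mathcal B^{-1}$ on the torus, (10) gives $\|F_t\|_{\mathcal B^{-1}}\le C$. Apply Duhamel's formula on $[t/2,t]$ and use $\|B(f_\tau,g_\tau)\|_{\mathcal B^{-1}}\le C/\tau$. This gives
$$\|F_t\|_{\mathcal B^\kappa}\le Ct^{-(1+\kappa)/2}+C\int_{t/2}^t(t-\tau)^{-(1+\kappa)/2}\tau^{-1}\,d\tau\le Ct^{-(1+\kappa)/2}.$$
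By interpolation, $\|F_t\|_{\mathcal B^{-\kappa}}\le Ct^{-(1-\kappa)/2}$. Since $\eta=(1-\kappa)/2$, this proves (12).

**Step 3: the error terms.** Let $V$ and $R$ act at time $t$ by $V_{t0}$ and $R_{t0}$. By (2) and (5), both $V-I$ and $\mathcal IR$ map $\mathbb X'$ to its subspace $\mathbb X$ with norm at most $C\rho_T$. For small $T$, the operator
$$\Sigma=V(I-\mathcal IR)^{-1}$$
is therefore bounded on $\mathbb X$ and on $\mathbb X'$. Moreover,
$$\Sigma-I=(V-I)+\Sigma\,\mathcal IR$$
maps $\mathbb X'$ to $\mathbb X$ with norm at most $C\rho_T$. Set
$$\Lambda_1u_0=(\Sigma-I)e^{t\Delta}u_0,$$
$$\Lambda_2(f,g)=(\Sigma-I)\mathcal IB(f,g)+\Sigma\,\mathcal I\big[(D_{t0}-D)(f\otimes g)\big].$$
By (2) and (13), the term in square brackets has norm at most $C\rho_T\|f\|_{\mathbb K}\|g\|_{\mathbb K}$ in $\mathcal E^{\kappa-2,\kappa}$. The bounds on $\Lambda_1$ and $\Lambda_2$ now follow from (12) and (14).

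Suppose that $\mathbf Z^n\to\mathbf Z$. The operator norms of $V^n_{t0}-V_{t0}$, $R^n_{t0}-R_{t0}$ and $D^n_{t0}-D_{t0}$ tend to zero uniformly on $[0,T]$. This remains true after multiplication by $t^{-2\eta}$, because for $q=\infty$ the products are also bounded by $Ct^\theta$. The same estimates then give $\Lambda_i^n\to\Lambda_i$.

**Step 4: equivalence.** We have $\mathbb K\subset L^2(0,T;L^2)$. Thus $\tilde u\otimes\tilde u\in L^1L^1$, and the nonlinear term is integrable in a negative Sobolev space. By (4), the equation for $u$ is equivalent to
$$(I-\mathcal IR)v=e^{t\Delta}u_0+\mathcal I\big[D_{t0}(\tilde u\otimes\tilde u)\big],\qquad v=V^{-1}\tilde u.$$
This identity also implies that $v$, and hence $u$, is continuous on $[0,T]$ in a negative Sobolev space.

Both $v$ and the right-hand side belong to $\mathcal E^{0,\kappa/2+\eta}$, which contains $\mathbb K$ and $\mathbb X'$. For small $T$, the Neumann series for $(I-\mathcal IR)^{-1}$ converges in this space too. Applying $\Sigma$ shows that the identity is equivalent to (11). Finally, $u$ is divergence-free by (7), because $u_0$ and $B(u,u)$ are. ∎

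**Proof of Theorem 1.** Let $\varepsilon_0=1/(16C_0)$. For all small $T$,
$$\|e^{t\Delta}u_0+\Lambda_1u_0\|_{\mathbb K}<\varepsilon_0,\qquad\|\Lambda_2\|_{\mathbb K\times\mathbb K\to\mathbb K}<C_0.$$
The right-hand side of (11) then maps the closed ball of radius $2\varepsilon_0$ in $\mathbb K$ into itself. Its Lipschitz constant there is at most $8C_0\varepsilon_0=1/2$. So (11) has exactly one solution in this ball.

The corresponding $u$ is smooth for $t>0$ by Lemma 8(i). By Lemma 8(ii) and Theorem 2(a), it has a unique maximal smooth continuation. Any other solution as in (a) agrees with $u$ near $t=0$ by the contraction argument, and afterwards by Theorem 2(a).

Let $u_0\in\mathcal X^q_0$. Then
$$\|\tilde u\|_{\mathbb K_T^q}\le2\|e^{t\Delta}u_0+\Lambda_1u_0\|_{\mathbb K_T^q}\to0\qquad(T\to0).$$
By (10), (11) and Proposition 9, $\tilde u_t\to u_0$ in $\mathcal X^q$ as $t\to0$.

The operators $C_{\phi_{t0}}^{-1}$ are uniformly bounded on $\mathcal X^q$ for $t\le1$. This is standard for Besov spaces. For $BMO^{-1}$, write each component as a constant plus $\operatorname{div}F$ with $F\in BMO$ [KT]. For volume-preserving $\psi$,
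$$(\operatorname{div}F)\circ\psi=\operatorname{div}\big((\nabla\psi)^{-1}F\circ\psi\big),$$
and $BMO(\mathbb T^d)$ is preserved by smooth diffeomorphisms and smooth multipliers. By density of smooth fields in $\mathcal X_0^q$, we conclude that $u_t\to u_0$ in $\mathcal X^q$. This proves (a).

For (b), the contraction argument applies with the same $T$ for all large $n$. Since $\Lambda^n_i\to\Lambda_i$, we obtain $\tilde u^n\to\tilde u$ in $\mathbb K$. Lemma 8(i) and interpolation give $u^n_T\to u_T$ in $C^\infty$. Since $T$ can be taken arbitrarily small, Lemma 8(iii) gives the remaining convergence and $\liminf T_n^*\ge T^*$. The last assertion of (b) is the case $u_0=0$.

For (c), $u^{\rm det}$ is the fixed point, in the same ball, of (11) with $\Lambda_1=\Lambda_2=0$. Subtracting the two equations gives
$$\|\tilde u-u^{\rm det}\|_{\mathbb K}\le\tfrac14\|\tilde u-u^{\rm det}\|_{\mathbb K}+C\rho_T\big(1+\|u_0\|_{\mathcal X^\infty}\big).$$
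Since $\rho_T\le LT^\theta$, this proves (c). ∎

## 5. The endpoint criterion in dimension three

We rescale near a possible singularity, in the manner of [KNSS], and show that the noise disappears in the limit. We then use the following theorem of Albritton and Barker, which rests on the backward uniqueness method of [ESS].

> **[AB, Theorem 1.2].** Let $W$ be a bounded mild solution of the deterministic Navier–Stokes equations on $\mathbb R^3\times(-\infty,0)$. If $\sup_j\|W(\tau_j)\|_{L^3}<\infty$ for some sequence $\tau_j\downarrow-\infty$, then $W=0$.

**Proof of Theorem 2(b).** After increasing $a$, we may assume that $u\in C([a,b);C^\infty)$. Suppose that $u$ does not extend. By Theorem 2(a), $\|u_t\|_{12}$ is unbounded. Choose $t_n\uparrow b$ such that
$$\|u_{t_n}\|_{12}=\max_{a\le t\le t_n}\|u_t\|_{12}=:\ell_n^{-3/4},\qquad\ell_n\to0.$$
Put $a_n=t_n-\ell_n$ and $\rho_n=\omega(a_n,t_n)^{1/p}$. Then $\rho_n\to0$.

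**Step 1: uniform bounds.** Let $n$ be large and $t\in[a_n,t_n]$. Apply (7)–(9) on $[t-\ell_n^2,t]$ with $q=12$, $\kappa=3/4$, $s=0$ and $\gamma=1/2$. This gives
$$\|u_t\|_{H^{1/2}_{12}}\le C\ell_n^{-1/2}\ell_n^{-3/4}+C\ell_n^{1/4}\ell_n^{-3/2}\le C\ell_n^{-5/4}.$$
Let $v^n_t=U_{ta_n}^{-1}u_t$. By Proposition 5(a) and the embedding $H^{1/2}_{12}\subset C^{1/4}$,
$$\|v^n_t\|_3\le C,\qquad\|v^n_t\|_{12}\le C\ell_n^{-3/4},\qquad\|v^n_t\|_{C^{1/4}}\le C\ell_n^{-5/4}. \tag{15}$$
Also,
$$c\ell_n^{-3/4}\le\|v^n_{t_n}\|_{12}\le\|v^n_{t_n}\|_3^{1/4}\|v^n_{t_n}\|_\infty^{3/4}.$$
Hence there are points $x_n$ with $|v^n_{t_n}(x_n)|\ge c/\ell_n$. Define
$$W_n(\tau,y)=\ell_nv^n(t_n+\ell_n^2\tau,\ x_n+\ell_ny),\qquad-\ell_n^{-1}\le\tau\le0,\quad y\in\mathbb R^3.$$
By (15), the $L^3$ and $L^{12}$ norms of $W_n(\tau)$ over a period cell are uniformly bounded. So is its $C^{1/4}$ seminorm. It follows that $W_n$ is uniformly bounded. Moreover, $\operatorname{div}W_n=0$ and $|W_n(0,0)|\ge c$.

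**Step 2: the limit equation.** By (4),
$$\partial_tv^n=\Delta v^n+B(v^n,v^n)+e_1+e_2,$$
where
$$e_1=R_{ta_n}v^n,\qquad e_2=D_{ta_n}(V_{ta_n}v^n\otimes V_{ta_n}v^n)-D(v^n\otimes v^n).$$
Estimates (2) and (15) give
$$\|e_1\|_{H^{-2}_{12}}\le C\rho_n\ell_n^{-3/4},\qquad\|e_2\|_{H_6^{-1}}\le C\rho_n\ell_n^{-3/2}.$$
The terms $\Delta v^n$ and $B(v^n,v^n)$ satisfy the same respective bounds without the factor $\rho_n$.

For $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, put $\psi_n(x)=\ell_n^{-3}\psi((x-x_n)/\ell_n)$. For large $n$ this is a function on the torus, and
$$\|\psi_n\|_{H^2_{12/11}}\le C_\psi\ell_n^{-9/4},\qquad\|\psi_n\|_{H^1_{6/5}}\le C_\psi\ell_n^{-3/2}.$$
Consequently,
$$\frac d{d\tau}\int W_n\cdot\psi=\ell_n^3\langle\partial_tv^n,\psi_n\rangle$$
is uniformly bounded. If $\operatorname{div}\psi=0$, we obtain in addition
$$\Big|\frac d{d\tau}\int W_n\cdot\psi-\int\big(W_n\cdot\Delta\psi+W_n\otimes W_n:\nabla\psi\big)\Big|\le C_\psi\rho_n. \tag{16}$$

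The bound on the time derivatives and the spatial Hölder bound give a subsequence that converges locally uniformly on $(-\infty,0]\times\mathbb R^3$. Its limit $W$ is bounded, continuous and divergence-free, and $|W(0,0)|\ge c$. By Fatou's lemma, $W\in L^\infty(-\infty,0;L^3(\mathbb R^3))$. By (16), $W$ solves the deterministic equations when tested against compactly supported divergence-free fields.

**Step 3: the limit is mild.** Fix $\tau_0<0$. For $\tau\in[\tau_0,0]$, let
$$h(\tau)=W(\tau)-e^{(\tau-\tau_0)\Delta}W(\tau_0)+\int_{\tau_0}^\tau e^{(\tau-\tau')\Delta}P\operatorname{div}(W\otimes W)(\tau')\,d\tau',$$
with all operators now acting on $\mathbb R^3$. Since $W\otimes W\in L^\infty L^3$, we have $h\in L^\infty(\tau_0,0;L^3)$.

The field $h$ is divergence-free, and $\operatorname{curl}h$ solves the heat equation with zero initial value. Thus $\operatorname{curl}h=0$. Each $h(\tau)$ is then harmonic and belongs to $L^3$, so $h=0$.

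Hence $W$ is mild, and the theorem of Albritton and Barker gives $W=0$. By continuity this contradicts $|W(0,0)|\ge c$. ∎

## 6. Dimension two and Brownian noise

**Proof of Theorem 2(c).** Suppose that $T^*<\infty$, and fix $a\in(0,T^*)$. Let $f=\Delta u+B(u,u)$ and $v_t=U_{ta}^{-1}u_t$. By Lemma 6, $v\in C^1([a,T^*);C^\infty)$ and $\partial_tv=U_{ta}^{-1}f$.

Suppose first that the $M_k$ are skew-symmetric. Then the $G_k$ are skew-symmetric in $L^2$. So $U_{ta}$ preserves the $L^2$ inner product for smooth drivers, and by continuity for all drivers. Therefore
$$\frac d{dt}\|u\|_2^2=2\langle\partial_tv,v\rangle=2\langle f,u\rangle=-2\|\nabla u\|_2^2.$$
Thus $u\in L^\infty L^2\cap L^2H^1\subset L^4(a,T^*;L^4)$. This contradicts Theorem 2(a).

For Lie noise, $\operatorname{curl}G_kg=\sigma_k\cdot\nabla\operatorname{curl}g$ for divergence-free $g$. So $U_{ta}$ preserves the form $\langle\operatorname{curl}g,\operatorname{curl}g'\rangle$ on such fields. As above,
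$$\frac d{dt}\|\operatorname{curl}u\|_2^2=2\langle\operatorname{curl}f,\operatorname{curl}u\rangle=-2\|\nabla\operatorname{curl}u\|_2^2.$$
Hence $\|\nabla u\|_2=\|\nabla v\|_2$ is bounded.

It remains to bound the spatial mean $\bar v$. By Proposition 5(a) and Poincaré's inequality,
$$|\partial_t\bar v|\le C\|f\|_{H^{-1}}\le C\|\nabla u\|_2\,(1+\|u\|_{H^1})\le C(1+\|v\|_{H^1})\le C(1+|\bar v|).$$
By Gronwall's lemma, $v$ is bounded in $H^1$ on $[a,T^*)$, and hence so is $u$. This again contradicts Theorem 2(a). ∎

**Proof of Corollary 3.** Fix $p\in(2,3)$. Almost surely, $\mathbf Z$ is a geometric $p$-rough path satisfying (H) with $\alpha=1/p$ [FV].

By uniqueness, the event $\{T^*>t\}$ and the restriction of $u$ to $[0,t]$ depend only on $\mathbf Z|_{[0,t]}$. This dependence is Borel, by Theorem 1(b) applied on the sets where (H) holds with $L=1,2,\dots$. So $T^*$ is a stopping time and $u$ is adapted.

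Let $\psi$ be smooth and $f=\Delta u+B(u,u)$. Sum the defining expansion over partitions of $[0,t]$ whose mesh tends to zero. On $\{T^*>t\}$ this gives
$$\Big\langle u_t-u_0-\int_0^tf_\tau\,d\tau,\psi\Big\rangle=\lim\sum_{[c,c']}\Big(\langle G_ku_c,\psi\rangle Z^k_{cc'}+\langle G_kG_lu_c,\psi\rangle Z^{lk}_{cc'}\Big).$$
The coefficients are continuous and adapted. The variables $Z^{lk}_{cc'}-\frac12\delta_{lk}(c'-c)$ are martingale differences with variance $O((c'-c)^2)$. After localization, the sums therefore converge in probability to
$$\int_0^t\langle G_ku,\psi\rangle\,dZ^k+\frac12\sum_k\int_0^t\langle G_k^2u,\psi\rangle\,d\tau,$$
where the first integral is an Itô integral. This is the Itô form of the Stratonovich equation.

The last assertion follows from Theorem 1(b) and dominated convergence. ∎
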